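# A short proof of the large deviation bounds for the principal components of sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the large deviation bounds of Bloemendal, Knowles, Yau and Yin for the outlier and non-outlier eigenvectors of spiked sample covariance matrices. We keep the full generality of their model, including spikes that are critical, degenerate or divergent. The only input from random matrix theory is the isotropic Marchenko–Pastur law, with eigenvalue rigidity, for the matrix without spikes. One inequality bounds the components of all eigenvectors. The asymptotics of the outlier projections then follow because a square matrix with almost orthonormal columns has almost orthonormal rows. We use no contour representation of spectral projections, and at no stage assume that outliers are separated. The resulting estimate holds for an arbitrary set of outliers to the right of the bulk, and contains the two known estimates as special cases.

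## 1. Introduction

This paper concerns sample covariance matrices whose population covariance matrix is a bounded-rank perturbation of the identity. A sufficiently strong perturbation detaches an eigenvalue, called an *outlier*, from the bulk of the spectrum. The associated eigenvector then has a definite overlap with the direction of the perturbation.

The main result of Bloemendal, Knowles, Yau and Yin [BKYY] describes this phenomenon quantitatively. It consists of large deviation bounds on the components, in any deterministic direction, of the outlier and non-outlier eigenvectors [BKYY, Theorems 2.11, 2.16 and 2.17]. Our purpose is to prove these bounds by a shorter and more elementary argument.

### 1.1. The model

Fix an integer $r\ge0$, suppose that $N^{1/C}\le M\le N^C$, and put
$$\phi=M/N,\qquad s=\phi^{1/2},\qquad K=M\wedge N .$$
Then $M\asymp(1+s)^2K$. Let $X$ be a real $(M+r)\times N$ matrix with independent entries such that
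$$\mathbb EX_{i\alpha}=0,\qquad \mathbb EX_{i\alpha}^2=(MN)^{-1/2},\qquad \mathbb E|(MN)^{1/4}X_{i\alpha}|^p\le C_p\quad(p\in\mathbb N).$$
For a deterministic real $M\times(M+r)$ matrix $T$, set
$$Q=TXX^*T^*,\qquad \Sigma=TT^*=\sum_{i=1}^M\sigma_iv_iv_i^*,\qquad \sigma_i=1+sd_i .$$
Here the $v_i$ are orthonormal, $d_1\ge\dots\ge d_M>-1/s$, and the number of nonzero $d_i$ is bounded. Apart from this, $T$ may depend on $N$ in any way.

We write $\mu_1\ge\dots\ge\mu_M$ for the eigenvalues of $Q$ and $\xi_1,\dots,\xi_M$ for corresponding orthonormal eigenvectors. The spectrum is described by the map
$$\theta(\zeta)=s+s^{-1}+\zeta+\zeta^{-1}=\frac{(1+s\zeta)(s+\zeta)}{s\zeta}.$$
The bulk is the image $[\gamma_-,\gamma_+]$ of the unit circle, where $\gamma_\pm=\theta(\pm1)$. A spike with $|d_i|>1$ produces an outlier near $\theta(d_i)$.

### 1.2. Previous results

The transition at $d_i=1$ was discovered in [BBP]. For fixed spikes, the limiting overlaps were computed by Paul [P] and by Benaych-Georges and Nadakuditi [BGN]. These authors reduce the eigenvector equation and its normalization to a problem of bounded dimension. The notes [JY] give an account of this method for fixed simple spikes.

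The proof of the uniform bounds in [BKYY] has four stages.

1. The local law is extended to large spectral parameters by Helffer–Sjöstrand calculus, and the outliers are located by the continuity argument of [KY1].
2. The spectral projection is written as a contour integral and expanded to second order, under a non-overlapping condition on the outliers.
3. A case analysis removes the non-overlapping condition.
4. A second case analysis, which uses delocalization bounds, reaches the critical scale $d_i-1\asymp K^{-1/3}$.

The extensions to other models in [D, DY] also rest on the contour integral, as do the distributional results of [BDWW].

### 1.3. Overview of the proof

We return to the finite-dimensional equations of [P, BGN]. The problem reduces to a matrix function $B$ of bounded size, and the local law says that $B(\theta(\zeta))\approx\zeta$. The maximum principle extends this estimate to large $\zeta$. The rest is deterministic and has three steps.

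1. An inertia formula locates each eigenvalue, together with its index.
2. Evaluating the resolvent at a single point bounds $\langle v_i,\xi_a\rangle^2$, for outliers and non-outliers alike (Lemma 5.1).
3. The suitably normalized square matrix of overlaps between *all* right outliers and their spikes is almost orthogonal (Lemma 5.3). To obtain the projection onto a subset of the outliers, we subtract the other outliers and bound them by step 2.

The subset enters only in this final subtraction, which is why overlapping outliers need no special treatment.

Several ingredients are known. The inertia formula is classical [H, AG], and a similar sign count is used in [JY]. Bounding an eigenvector by the imaginary part of a resolvent goes back at least to [ESY]; it is used in and near the bulk in [BKYY, Section 6.1]. The semicircular form of the local law is taken from [BKYY, Section 3.2]. Our contribution is the observation that step 2 is sharp for every outlier, and its combination with step 3.

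We also recover the outlier locations [BKYY, Theorem 2.3], and we extend the eigenvector bounds to empirically centred data. Eigenvalue sticking and the limiting law of non-outlier eigenvectors [BKYY, Theorems 2.7 and 2.20] are separate results, which we neither use nor reprove.

**Conventions.** Throughout, $N$ is large. Constants $C,c>0$ may depend on the constants of the model and on a fixed $\tau\in(0,1/2)$. We write $x\asymp y$ if $cy\le x\le Cy$. An event has *high probability* if its complement has probability $O(N^{-p})$ for every $p$. We write $x\prec y$, or $x=O_\prec(y)$, if for every $\omega>0$ we have $|x|\le N^\omega y$ with high probability, uniformly in all parameters that are not fixed.

## 2. Results

### 2.1. Eigenvalue locations

Define the sets of outlier indices
$$\mathcal O_\pm=\{i:\pm d_i\ge1+K^{-1/3}\},\qquad \mathcal O=\mathcal O_+\cup\mathcal O_- .$$
Call an index $a\le K$ *admissible* if $a\le(1-\tau)K$ or $|\phi-1|\ge\tau$.

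**Theorem 2.1 (Outlier locations).** *For admissible $a\in\mathcal O$,*
$$|\mu_a-\theta(d_a)|\prec\sigma_a\sqrt{(1-d_a^{-2})/M}.$$
*Moreover $|\mu_{|\mathcal O_+|+1}-\gamma_+|\prec K^{-2/3}$. If $|\phi-1|\ge\tau$, then also $|\mu_{K-|\mathcal O_-|}-\gamma_-|\prec K^{-2/3}$.*

The first bound is comparable to the quantity $\Delta(d_a)K^{-1/2}$ of [BKYY, Theorem 2.3].

### 2.2. Outlier eigenvectors

Let $w\in\mathbb R^M$ be deterministic and put $w_i=\langle v_i,w\rangle$. For $i\in\mathcal O_+$ define
$$u_i=\frac{\sigma_i\theta'(d_i)}{s\theta(d_i)},\qquad h_i=\frac{\sigma_i^2}{s\theta(d_i)}=\frac{\sigma_id_i}{s+d_i}.$$
For $A\subset\mathcal O_+$ let $P_A=\sum_{a\in A}\xi_a\xi_a^*$. Let $\nu_i$ be the distance from $d_i$ to $\{d_j\}_{j\notin A}$ if $i\in A$, and to $\{d_j\}_{j\in A}$ if $i\notin A$. Finally, set
$$Z=\sum_{i\in A}u_iw_i^2,\qquad \Lambda=\sum_{i\notin A}\sum_{a\in A}\frac{h_a\sigma_iw_i^2}{M(d_i-d_a)^2}.$$

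**Theorem 2.2 (Outlier eigenvectors).** *For every $A\subset\mathcal O_+$,*
$$\langle w,P_Aw\rangle=Z+O_\prec\Bigg[\sum_{i\in A}h_iw_i^2\bigg(\frac1{\sqrt{Md_i(d_i-1)}}+\frac{\sigma_i}{M\nu_i^2}\bigg)+\Lambda+\sqrt{Z\Lambda}\Bigg].\tag{2.1}$$

The two outlier theorems of [BKYY] are special cases.

*Outliers near the bulk.* If $d_i\le\tau^{-1}$ on $A$, then $h_i\asymp1$ on $A$. The error in (2.1) is then at most a constant times
$$\sum_{i\in A}\frac{w_i^2}{\sqrt{M(d_i-1)}}+\sum_{i=1}^M\frac{\sigma_iw_i^2}{M\nu_i^2}+Z^{1/2}\bigg(\sum_{i\notin A}\frac{\sigma_iw_i^2}{M\nu_i^2}\bigg)^{1/2}.$$
This is [BKYY, Theorem 2.11].

*Outliers far from the bulk.* Suppose that $d_i\ge1+\tau$ and $d_i\asymp d_A$ on $A$. For $i,a\in A$ we then have $h_a\asymp1+sd_A^2/(s+d_A)$ and $u_ih_a\asymp\sigma_id_A^2/(s+d_A)^2$. The error is at most a constant times
$$\frac{\sum_{i\in A}\sigma_iw_i^2}{\sqrt M(s+d_A)}+\Big(1+\frac{sd_A^2}{s+d_A}\Big)\sum_{i=1}^M\frac{\sigma_iw_i^2}{M\nu_i^2}+\frac{d_A}{s+d_A}\bigg(\sum_{i\in A}\sigma_iw_i^2\bigg)^{1/2}\bigg(\sum_{i\notin A}\frac{\sigma_iw_i^2}{M\nu_i^2}\bigg)^{1/2}.$$
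This is [BKYY, Theorem 2.16].

### 2.3. Non-outlier eigenvectors

Put $\kappa_a=K^{-2/3}(a\wedge(K+1-a))^{2/3}$.

**Theorem 2.3 (Delocalization).** *Let $a\notin\mathcal O$. The bound*
$$\langle w,\xi_a\rangle^2\prec\sum_{i=1}^M\frac{\sigma_iw_i^2}{M\big((d_i\mp1)^2+\kappa_a\big)}$$
*holds with the upper sign if $a\le(1-\tau)K$. It holds with the lower sign if $|\phi-1|\ge\tau$ and $\tau K\le a\le K$.*

This is [BKYY, Theorem 2.17], without the additional error term $|w|^2/M$ that appears there.

Finally, let $e=N^{-1/2}(1,\dots,1)^*$. Subtracting the empirical mean from the data leads to the matrix
$$\dot Q=\tfrac N{N-1}\,TX(1-ee^*)X^*T^* .$$

**Theorem 2.4.** *Theorems 2.2 and 2.3 also hold for the eigenvectors of $\dot Q$. Here $a\le N-1$, since $\dot Q$ has rank at most $N-1$.*

## 3. Preliminaries

### 3.1. Reduction to bounded dimension

Our statements do not depend on the choice of basis in $\ker(\Sigma-1)$. We may therefore assume that only boundedly many $w_i$ are nonzero.

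The vectors $p_i=\sigma_i^{-1/2}T^*v_i$ are orthonormal. Complete them to an orthonormal basis of $\mathbb R^{M+r}$, and put $d_i=-1/s$ and $w_i=0$ for $i>M$. Then $T^*T=1+s\sum_id_ip_ip_i^*$. Let $I$ be the set of $i\le M+r$ with $d_i\ne0$ or $w_i\neq0$. Its cardinality $k$ is bounded. Define
$$V=(p_i)_{i\in I},\qquad D=\operatorname{diag}(d_i)_{i\in I},\qquad U=s^{1/2}X^*V,\qquad H=X^*X .$$
The nonzero eigenvalues of $Q$ are those of
$$\widetilde H=X^*T^*TX=H+UDU^* .$$
For $\mu_a>0$, the vectors $\chi_a=\mu_a^{-1/2}X^*T^*\xi_a$ are orthonormal eigenvectors of $\widetilde H$, and $TX\chi_a=\mu_a^{1/2}\xi_a$. Hence $x_a=U^*\chi_a\in\mathbb R^I$ satisfies
$$\langle v_i,\xi_a\rangle=\Big(\frac{\sigma_i}{s\mu_a}\Big)^{1/2}x_a(i)\qquad(i\in I,\ i\le M).\tag{3.1}$$

Introduce the $k\times k$ matrices
$$W(z)=U^*(H-z)^{-1}U=sV^*XX^*(XX^*-z)^{-1}V,\qquad B(z)=-W(z)^{-1}.$$
We write $n_+$ for the number of positive eigenvalues of a symmetric matrix. We write $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$.

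**Lemma 3.1.** *The following identities hold whenever the arguments of $B$ lie outside the spectrum of $H$ and $W$ is invertible there.*

*(i) For $\operatorname{Im}z>0$, we have $U^*(\widetilde H-z)^{-1}U=(D-B(z))^{-1}$.*

*(ii) For real $z$, we have $n_+(\widetilde H-z)=n_+(H-z)+n_+(D-B(z))-n_+(-B(z))$.*

*(iii) We have $Dx_a=B(\mu_a)x_a$ and $x_a^*B[\mu_a,\mu_b]x_b=\mathbf 1_{a=b}$.*

*Proof.* For $x\in\mathbb C^I$, the vector $\psi_x=-(H-z)^{-1}UB(z)x$ satisfies
$$U^*\psi_x=x,\qquad(\widetilde H-z)\psi_x=U(D-B(z))x .$$
Applying $U^*(\widetilde H-z)^{-1}$ to the second identity gives (i).

For real $z$, the same identities show that $\mathbb R^N=\ker U^*\oplus\{\psi_x:x\in\mathbb R^I\}$, and that the summands are orthogonal for the quadratic form of $\widetilde H-z$. On the first summand this form does not depend on $D$. On the second it equals $x^*(D-B(z))x$. Comparison with $D=0$ gives (ii).

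The eigenvalue equation reads $\chi_a=-(H-\mu_a)^{-1}UDx_a$. Applying $U^*$ gives the first claim of (iii). By the resolvent identity,
$$\langle\chi_a,\chi_b\rangle=x_a^*B(\mu_a)W[\mu_a,\mu_b]B(\mu_b)x_b=x_a^*B[\mu_a,\mu_b]x_b .\qquad\square$$

### 3.2. The isotropic local law and rigidity

From now on $z=\theta(\zeta)$ with $|\zeta|>1$. We put
$$\eta=|\operatorname{Im}z|=|\operatorname{Im}\zeta|(1-|\zeta|^{-2}),\qquad \Psi=\big(K(|\zeta|^2-1)\big)^{-1/2},$$
and $G=(XX^*-z)^{-1}$, $R=(X^*X-z)^{-1}$. Note that $W=sV^*(1+zG)V$.

Let $\lambda_1\ge\dots\ge\lambda_{K'}$ be the largest $K'=(M+r)\wedge N$ eigenvalues of $H$. The others vanish. For $r=0$, the classical eigenvalue locations of the Marchenko–Pastur law are $\theta(e^{\mathrm i\vartheta_a})$, where
$$\int_0^{\vartheta_a}\frac{2M\sin^2\vartheta}{\pi|1+se^{\mathrm i\vartheta}|^2}\,d\vartheta=a-\frac12 .$$
For $r>0$ we define $\vartheta_a$ by the same formula for the dimensions $(M+r,N)$. The integrand has total mass $K'$ on $[0,\pi]$ and is at most $2K'/\pi$. It is comparable to $K\sin^2\vartheta$ if $\vartheta\le\pi-\tau$ or $|\phi-1|\ge\tau$. Hence, for admissible $a$,
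$$\sin^2\vartheta_a\asymp\kappa_a,\qquad \vartheta_a\le\pi-\tau\ \text{ if }a\le(1-\tau)K,\qquad \vartheta_a\ge\tau\ \text{ if }a\ge\tau K.\tag{3.2}$$

**Theorem 3.2 ([BEKYY]).** *Fix $c,C>0$.*

*(i) Let $|\zeta|\le C$ and $|z|\ge c$. Let $F$ be either $s(1+zG)$ or $s^{-1}(1+zR)$, and let $x,y$ be deterministic unit vectors. Then, simultaneously in $z$,*
$$\langle x,(F+\zeta^{-1})y\rangle\prec\begin{cases}\Psi+(K\eta)^{-1}&\text{if }\eta\ge K^{-1+c},\\ \Psi&\text{if }\operatorname{dist}(\operatorname{Re}z,[\gamma_-,\gamma_+])\ge K^{-2/3+c}.\end{cases}$$

*(ii) If $a$ is admissible, $1\le b\le K'$ and $|a-b|\le C$, then*
$$|\lambda_b-\theta(e^{\mathrm i\vartheta_a})|\prec(K\sin\vartheta_a)^{-1}.\tag{3.3}$$

For $r=0$ these are Theorems 2.4, 2.5 and 2.10 of [BEKYY], with Remarks 2.6, 2.7 and 2.11 there. In that paper $G$ is compared with $m=-(s+\zeta)^{-1}$, and the two error terms are $\sqrt{|\operatorname{Im}m|/(M\eta)}$ and $(M\eta)^{-1}$. After multiplication by $s|z|$ they are $O(\Psi)$ and $O((K\eta)^{-1})$. The statement for $R$ follows by exchanging $M$ and $N$.

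For $r>0$, apply these results to $\beta^{-1/2}X$, where $\beta=(1+r/M)^{1/2}$. This replaces $s$ in $F$ by $\beta s$, and $\theta(\zeta)$ by
$$s+s^{-1}+rs/M+\beta(\zeta+\zeta^{-1})=\theta(\zeta)+O(K^{-1}).$$
Thus (ii) is unaffected. For (i), let $\varrho$ be the semicircle law on $[-2,2]$ and $y=\zeta+\zeta^{-1}$. Then
$$-\frac1\zeta=\int\frac{\varrho(dx)}{x-y},\qquad K\Psi^2=\int\frac{\varrho(dx)}{|x-y|^2}.$$
At fixed $z$ the point $y$ moves by $O(K^{-1})$, which is much less than its distance to $[-2,2]$. So $\Psi$ changes by a bounded factor, and $\zeta^{-1}$ changes by $O(\Psi^2)=O(\Psi)$. Hence (i) is unaffected as well.

### 3.3. The estimate of $B$

Fix $\omega\in(0,1/100)$ and put $L=K^\omega$. Our control parameter is
$$\epsilon(\zeta)=\frac{|1+s\zeta|}{\sqrt{M(1-|\zeta|^{-2})}}\le\frac{2|\zeta|^{3/2}}{\sqrt{K(|\zeta|-1)}}.\tag{3.4}$$
Let $\mathbf D$ be the set of $\zeta$ with $|\zeta|>1$ and
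$$|\zeta|-1+|\operatorname{Im}\zeta|\ge L\epsilon(\zeta).$$
If $|\phi-1|<\tau$, we require in addition that $|\arg\zeta|\le\pi-\tau$.

**Proposition 3.3.** *With high probability, for all $\zeta\in\mathbf D$,*
$$B(\theta(\zeta))=\zeta+E(\zeta),\qquad\|E(\zeta)\|\le L^{1/2}\epsilon(\zeta).\tag{3.5}$$

*Proof.* We have $B=\zeta(1-(1+\zeta W))^{-1}$, and $\epsilon(\zeta)/|\zeta|\le2/L$ on $\mathbf D$. It therefore suffices to prove that
$$\|1+\zeta W\|\prec\epsilon(\zeta)/|\zeta|\tag{3.6}$$
simultaneously on $\mathbf D$.

Let $\rho_0=2$ if $|\phi-1|<\tau$, and $\rho_0=(1+\tau)^{1/4}$ otherwise. On the set
$$\mathbf D_0=\{\zeta\in\mathbf D:|\zeta|\le\rho_0\}\cup\{|\zeta|=\rho_0\}$$
we have
$$|1+s\zeta|\asymp|s+\zeta|\asymp1+s,\qquad|z|\ge c,\qquad\epsilon(\zeta)\asymp\Psi\le C/L.\tag{3.7}$$
Let $\zeta\in\mathbf D_0$ and $t=|\zeta|-1$, so that $t+|\operatorname{Im}\zeta|\ge cL\Psi$. If $|\operatorname{Im}\zeta|\ge t/4$, then $K\eta\asymp\Psi^{-2}|\operatorname{Im}\zeta|\ge cL/\Psi$. Otherwise $t^3\ge cL^2/K$ and
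$$|\operatorname{Re}(\zeta+\zeta^{-1})|\ge(2+t^2/2)(1-t^2/16)\ge2+t^2/3 .$$
In both cases Theorem 3.2(i) applies with error $\Psi$. This proves (3.6) on $\mathbf D_0$.

For $|\zeta|\ge\rho_0$ consider
$$f(\zeta)=\frac{\zeta\,(1+\zeta W(\theta(\zeta)))}{1+s\zeta}.$$
The poles of $W$ are nonzero eigenvalues of $H$. By (3.3), with high probability they lie inside the ellipse $\theta(\{|\zeta|=\rho_0\})$; when $|\phi-1|<\tau$ we use here that $\theta(-2)<0$.

If $1/s\ge\rho_0$, then $\phi\le1-\tau$ and $XX^*$ is invertible with high probability. In that case $W(0)=s$, so the singularity of $f$ at $-1/s$ is removable.

Thus $f$ is holomorphic on $|\zeta|\ge\rho_0$ and bounded at infinity. On the circle we have $\|f\|\prec M^{-1/2}$. By the maximum principle the same bound holds outside the circle, and (3.6) follows. $\square$

In Sections 4–6 we work on the high-probability event on which (3.5) holds and (3.3) holds up to a factor $L$. All arguments there are deterministic. We write $x\lesssim y$, or $x=O_L(y)$, if $|x|\le L^Cy$ with $C$ independent of $\omega$. Since $\omega$ is arbitrary, it suffices to prove the theorems with $\lesssim$ in place of $\prec$.

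For $a\in\mathcal O$ we abbreviate
$$t_a=|d_a|-1,\qquad\epsilon_a=\epsilon(d_a),\qquad\delta_a=\epsilon_a/t_a .$$
From (3.4) we get
$$\epsilon_a\le CK^{-1/3}\big(|d_a|\wedge(\sigma_a/s)\big),\qquad\delta_a\le C,\qquad\delta_a\le CL^{-3}\ \text{ if }t_a\ge L^2K^{-1/3}.\tag{3.8}$$

## 4. Eigenvalue locations

**Lemma 4.1.** *Let $\zeta$ be real, with $|\zeta|\ge1+\frac12L^2K^{-1/3}$ and $\theta(\zeta)>0$. If $\zeta<0$, suppose that $|\phi-1|\ge\tau$. Then for $a\le K$,*
$$d_a>\zeta+\|E(\zeta)\|\ \Longrightarrow\ \mu_a>\theta(\zeta),\qquad d_a<\zeta-\|E(\zeta)\|\ \Longrightarrow\ \mu_a\le\theta(\zeta).$$

*Proof.* By (3.4), we have $\zeta\in\mathbf D$ and $\|E\|=o(|\zeta|-1)$. Hence $B=\zeta+E$ is definite, with the sign of $\zeta$. By rigidity, $\theta(\zeta)>\lambda_1$ if $\zeta>0$, and $\theta(\zeta)<\lambda_{K'}$ if $\zeta<0$. Lemma 3.1(ii) now gives
$$\#\{a:\mu_a>\theta(\zeta)\}=n_+(D-\zeta-E)+(K'-k)\mathbf 1_{\zeta<0}.$$

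If $\zeta<0$ and $\phi>1$, then every $d_i$ exceeds $-1$, the count equals $K'$, and the claim holds. If $\zeta<0$ and $\phi<1$, then $K'-k$ is the number of indices outside $I$, all of which have $d_i=0$. So in this case, and also when $\zeta>0$, Weyl's inequality places the count between the two numbers
$$\#\{i\le M+r:d_i>\zeta\pm\|E\|\}.$$
The claim follows because the $d_i$ are ordered. $\square$

*Proof of Theorem 2.1.* Let $a$ be admissible. Suppose first that $|d_a|\ge1+L^2K^{-1/3}$, and take $\zeta=d_a\pm L\epsilon_a$. By (3.8), the numbers $|\zeta|-1$ and $1+s\zeta$ agree with $t_a$ and $\sigma_a$ up to factors $1+o(1)$. Hence $\theta(\zeta)>0$ and $\|E(\zeta)\|\le CL^{1/2}\epsilon_a$. Lemma 4.1 gives
$$\mu_a=\theta(\zeta_a)\quad\text{for some real }\zeta_a\text{ with }|\zeta_a-d_a|\le L\epsilon_a.\tag{4.1}$$

Suppose next that $|d_a|<1+L^2K^{-1/3}$. We claim that
$$|\mu_a-\theta(e^{\mathrm i\vartheta_a})|\le CL^4(K\sin\vartheta_a)^{-1}.\tag{4.2}$$
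Since $\widetilde H-H$ has rank at most $k$, we have $\lambda_{a+k}\le\mu_a\le\lambda_{a-k}$, and (4.2) follows from rigidity. If $a\le k$, we replace the upper bound by $\theta(1+2L^2K^{-1/3})$. If $a>K'-k$, we replace the lower bound by $\theta(-1-2L^2K^{-1/3})$. Both replacements are justified by Lemma 4.1.

The claims on the extreme non-outliers follow from (4.2). For an outlier with $t_a<L^2K^{-1/3}$, (4.2) gives $|\mu_a-\theta(d_a)|\le CL^4K^{-2/3}$, while $\theta'(d_a)\epsilon_a\ge cK^{-2/3}$. Together with (4.1), this shows that every admissible outlier satisfies
$$|\mu_a-\theta(d_a)|\le CL^4\theta'(d_a)\epsilon_a=CL^4\sigma_a\sqrt{(1-d_a^{-2})/M}.\tag{4.3}$$
This proves the theorem. $\square$

## 5. Outlier eigenvectors

### 5.1. An upper bound for all eigenvectors

In this subsection $i\in I$ and $i\le M$.

**Lemma 5.1.** *Let $\mu_a>0$, and let $\zeta\in\mathbf D$ satisfy $\operatorname{Im}\zeta\ge L\epsilon(\zeta)$. Then*
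$$\langle v_i,\xi_a\rangle^2\le\frac{6\sigma_i}{s\mu_a}\cdot\frac{|\mu_a-\theta(\zeta)|^2}{(1-|\zeta|^{-2})\,|d_i-\zeta|^2}.$$

*Proof.* Let $y$ be the $i$-th column of $(D-B)^{-1}=(D-\zeta-E)^{-1}$. Since $\|E\|\le\frac12\operatorname{Im}\zeta$, we have $|y|\le|d_i-\zeta|^{-1}+\frac12|y|$. By Lemma 3.1(i) and the spectral theorem,
$$\frac{\eta\,x_a(i)^2}{|\mu_a-z|^2}\le\operatorname{Im}\big((D-B)^{-1}\big)_{ii}=\operatorname{Im}(y^*By)\le\frac32\operatorname{Im}\zeta\,|y|^2\le\frac{6\operatorname{Im}\zeta}{|d_i-\zeta|^2}.$$
Now use $\eta=(1-|\zeta|^{-2})\operatorname{Im}\zeta$ and (3.1). $\square$

**Corollary 5.2.** *For $a\in\mathcal O_+$,*
$$\langle v_i,\xi_a\rangle^2\lesssim\frac{\sigma_ih_a}{M\big((d_i-d_a)^2+\epsilon_a^2\big)}.\tag{5.1}$$

*Proof.* Take $\zeta=d_a+2\mathrm iL\epsilon_a$. We have $1-|\zeta|^{-2}\ge\theta'(d_a)$, and $|1+s\zeta|\le2\sigma_a$ by (3.8). Hence $\epsilon(\zeta)\le2\epsilon_a$, and Lemma 5.1 applies. Since $\epsilon_a\le Ct_a$,
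$$|\theta(\zeta)-\theta(d_a)|=|\zeta-d_a|\,\big|1-(\zeta d_a)^{-1}\big|\lesssim\epsilon_a\theta'(d_a).$$
By (4.3) and (3.8), it follows that $|\mu_a-\theta(\zeta)|\lesssim\epsilon_a\theta'(d_a)$ and $\mu_a\asymp\theta(d_a)$. We conclude using $\theta'(d_a)\epsilon_a^2=\sigma_a^2/M$. $\square$

### 5.2. The overlap matrix is almost orthogonal

Define the square matrix
$$g=(g_{ia})_{i,a\in\mathcal O_+},\qquad g_{ia}=u_i^{-1/2}\langle v_i,\xi_a\rangle .$$
Since $\sigma_ih_i=Mu_i\epsilon_i^2$, the bound (5.1) reads
$$g_{ia}^2\lesssim\frac{h_a}{h_i}\cdot\frac{\epsilon_i^2}{(d_i-d_a)^2+\epsilon_a^2}.\tag{5.2}$$

We sort the outliers by the order of magnitude of $t_i$: split $\mathcal O_+$ into *groups* by cutting between $i$ and $i+1$ whenever $t_i>2t_{i+1}$. Write $i\sim a$ if $i$ and $a$ lie in the same group. Then $t_i\asymp t_a$ if $i\sim a$, and $|d_i-d_a|\ge\frac12(t_i\vee t_a)$ otherwise.

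Each of the functions $1+sd$, $\theta(d)$ and $\theta'(d)$ has logarithmic derivative between $0$ and $(d-1)^{-1}$ for $d>1$. Hence any fixed product $f$ of powers of these functions satisfies
$$f(d)\asymp f(d'),\qquad\frac{f(d)}{f(d')}=1+O\Big(\frac{|d-d'|}{d-1}\Big)\qquad\text{if }d-1\asymp d'-1.\tag{5.3}$$
In particular, each of $h_i$, $\epsilon_i$ and $\delta_i$ varies by a bounded factor within a group.

We claim that
$$g_{ia}^2\lesssim\frac{\epsilon_i^2}{(d_i-d_a)^2+\epsilon_i^2}\quad(i\sim a),\qquad\qquad g_{ia}^2\lesssim\delta_i\delta_a\quad(i\not\sim a).\tag{5.4}$$
The first bound is immediate from (5.2). For the second, use $\theta'(d_i)\asymp t_i/d_i$. The right-hand side of (5.2), divided by $\delta_i\delta_a$, is then at most a constant times
$$\frac{1+s/d_i}{1+s/d_a}\cdot\Big(\frac{t_a/d_a}{t_i/d_i}\Big)^{1/2}\cdot\frac{t_i\wedge t_a}{t_i\vee t_a}.$$
If $d_a\le d_i$, each factor is at most $1$. If $d_a>d_i$, the first factor is at most $d_a/d_i$, so the product is at most $(t_i/d_i)^{1/2}(t_a/d_a)^{-1/2}\le1$. This proves (5.4).

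**Lemma 5.3.** *For $i,j\in\mathcal O_+$ we have $(gg^*)_{ij}=\mathbf 1_{i=j}+O_L\big(\sqrt{\delta_i\delta_j}\big)$.*

*Proof.* Fix a group $J$ and let $g_J=(g_{ia})_{i,a\in J}$. Let $t$, $\epsilon$ and $\delta=\epsilon/t$ be the values of $t_i$, $\epsilon_i$ and $\delta_i$ at the last index of $J$. We first show that
$$\|g_J^*g_J-1\|\lesssim\delta.\tag{5.5}$$
If $t<L^2K^{-1/3}$, then $\delta\ge cL^{-3}$, and (5.5) follows from $g_{ia}\lesssim1$.

Suppose that $t\ge L^2K^{-1/3}$, so that $\delta\le CL^{-3}$. By (4.1), the points $\zeta_a$, $a\in J$, lie in an interval $[1+t/2,1+Ct]$. The complex $t/4$-neighbourhood of this interval lies in $\mathbf D$. There $E$ is holomorphic and $\|E\|\le CL^{1/2}\epsilon$. By Cauchy's estimate, $\|E'\|\le CL^{1/2}\delta=o(1)$ on the interval.

Put $y_a=\theta'(\zeta_a)^{-1/2}x_a$. For $a,b\in J$, Lemma 3.1(iii) becomes
$$y_a^*\big(1+E[\zeta_a,\zeta_b]\big)y_b=\mathbf 1_{a=b},\qquad(D-\zeta_a)y_a=E(\zeta_a)y_a .$$
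The first identity gives $|y_a|\asymp1$. The two identities then give
$$\langle y_a,y_b\rangle=\mathbf 1_{a=b}+O_L(\delta),\qquad\frac{|d_i-\zeta_a|}{t}\,|y_a(i)|\lesssim\delta\quad(i\in I).\tag{5.6}$$
For $i\in I\setminus J$ we have $|d_i-\zeta_a|\ge t/4$, and so $y_a(i)=O_L(\delta)$. For $i\in J$, we get from (3.1), (5.3) and (5.6) that
$$g_{ia}=\bigg(\frac{\theta(d_i)\,\theta'(\zeta_a)}{\theta(\zeta_a)\,\theta'(d_i)}\bigg)^{1/2}y_a(i)=y_a(i)+O_L(\delta).$$
Thus (5.5) follows from the first estimate in (5.6).

Since $g_J$ is square, $g_Jg_J^*$ and $g_J^*g_J$ have the same eigenvalues. Therefore $\|g_Jg_J^*-1\|\lesssim\delta$.

In the sum $(gg^*)_{ij}=\sum_ag_{ia}g_{ja}$, the terms with $a\sim i$ and $a\sim j$ thus contribute $\mathbf 1_{i=j}+O_L(\sqrt{\delta_i\delta_j})$. Every other term is $O_L(\sqrt{\delta_i\delta_j})$, by (5.4) and $\delta_a\le C$. $\square$

### 5.3. Proof of Theorem 2.2

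Write $w=w'+w''$ with $w'=\sum_{i\in A}w_iv_i$. All sums below have boundedly many nonzero terms. By Lemma 5.3,
$$|P_{\mathcal O_+}w'|^2=Z+O_L\Big(\sum_{i\in A}u_i\delta_iw_i^2\Big).$$
In particular $|P_Aw'|^2\lesssim Z$.

For $i\in A$ and $a\in\mathcal O_+\setminus A$, (5.4) gives $g_{ia}^2\lesssim\delta_i+\epsilon_i^2/\nu_i^2$. Subtracting the contributions of these $a$, we obtain
$$|P_Aw'|^2=Z+O_L\bigg(\sum_{i\in A}u_iw_i^2\Big(\delta_i+\frac{\epsilon_i^2}{\nu_i^2}\Big)\bigg).$$
This error is the first one in (2.1), because $u_i\delta_i\asymp h_i(Md_it_i)^{-1/2}$ and $u_i\epsilon_i^2=h_i\sigma_i/M$.

Finally, (5.1) gives $|P_Aw''|^2\lesssim\Lambda$. By Cauchy–Schwarz, $\langle P_Aw',P_Aw''\rangle\lesssim\sqrt{Z\Lambda}$. Adding the three contributions proves (2.1). $\square$

## 6. Non-outlier eigenvectors

*Proof of Theorem 2.3.* Let $a\notin\mathcal O$ be admissible and write $\vartheta=\vartheta_a$. We use Lemma 5.1 at the point
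$$\zeta=(1+\rho)e^{\mathrm i\vartheta},\qquad\rho=\frac{L^3}{K\sin^2\vartheta}.$$
Since $\sin^3\vartheta\ge c/K$, we have $\rho=o(1)$ and $\rho\lesssim\sin\vartheta$. By (3.4), $\epsilon(\zeta)\le CL^{-3/2}\sin\vartheta$. Together with (3.2), this shows that the lemma applies.

By (4.2),
$$|\mu_a-\theta(\zeta)|\lesssim\frac1{K\sin\vartheta}+\rho(\rho+\sin\vartheta)\lesssim\frac1{K\sin\vartheta},\qquad s\mu_a\asymp|1+se^{\mathrm i\vartheta}|^2\asymp\frac MK .$$
Moreover $|d_i-e^{\mathrm i\vartheta}|\le|d_i-\zeta|+\rho\lesssim|d_i-\zeta|$, because $|d_i-\zeta|\ge\sin\vartheta$. Lemma 5.1 therefore gives
$$\langle v_i,\xi_a\rangle^2\lesssim\frac{\sigma_i}{M|d_i-e^{\mathrm i\vartheta}|^2}\qquad(i\in I,\ i\le M).$$

In the two cases of the theorem, (3.2) gives $|e^{\mathrm i\vartheta}\mp1|\le C\sin\vartheta\le C|d_i-e^{\mathrm i\vartheta}|$. Hence $(d_i\mp1)^2+\kappa_a\le C|d_i-e^{\mathrm i\vartheta}|^2$. The theorem follows by summing over the boundedly many $i$ with $w_i\ne0$. $\square$

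## 7. Extension to $\dot Q$

Up to a scalar factor, $\dot Q$ is obtained from $Q$ by replacing $X$ with $\dot X=X(1-ee^*)$. Our proofs used only two properties of $X$: the rigidity (3.3), and the bound $\|W+\zeta^{-1}\|\prec\Psi$ on $\mathbf D_0$. To transfer them to $\dot X$ we need one more resolvent estimate. A graphical proof of such an estimate is sketched in [BKYY, Section 9]. We instead use the linearization of [KY2] and a moment argument in the style of [HKR]. Because the entries of $e$ are small, one integration by parts suffices.

Let $\zeta\in\mathbf D_0$ and $\ell=1+s$, and set
$$\mathcal G=\begin{pmatrix}-z/\ell&X\\X^*&-\ell\end{pmatrix}^{-1}=\begin{pmatrix}\ell G&GX\\X^*G&zR/\ell\end{pmatrix},\qquad\Psi_1=\frac\Psi\ell,\quad\Psi_2=s\Psi_1,\quad\Gamma=\sqrt{\Psi_1\Psi_2}.$$
These three parameters are $O(L^{-1})$. They are at least $cM^{-1/2}$, $cN^{-1/2}$ and $c(MN)^{-1/4}$, respectively.

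We write $\mathcal G_{xy}=\langle x,\mathcal Gy\rangle$. The index $i$ and a deterministic real unit vector $v$ refer to the first block; the index $\alpha$ and the vector $e$ refer to the second. By Theorem 3.2(i) and (3.7), the diagonal blocks, tested against deterministic unit vectors, equal
$$-\frac\ell{s+\zeta}+O_\prec(\Psi_1)\qquad\text{and}\qquad-\frac{s+\zeta}{\ell\zeta}+O_\prec(\Psi_2).\tag{7.1}$$
Both leading terms have modulus comparable to $1$.

**Lemma 7.1.** *We have $\mathcal G_{ve}\prec\Gamma$, simultaneously on $\mathbf D_0$.*

*Proof.* With high probability, $\theta(\mathbf D_0)$ is at distance at least $1/K$ from $0$ and from the spectrum of $H$, so that $\mathcal G$ has polynomially bounded derivative there. By a net argument it suffices to treat a single $\zeta$ with $\eta\ge N^{-C}$. Then $\|\mathcal G\|$ is deterministically bounded by a power of $N$, and exceptional events are negligible in all expectations below.

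*Step 1: a priori bounds.* By Schur's formula,
$$\mathcal G_{v\alpha}=-\mathcal G_{\alpha\alpha}\sum_i\Big(\mathcal G_{vi}-\frac{\mathcal G_{v\alpha}\mathcal G_{\alpha i}}{\mathcal G_{\alpha\alpha}}\Big)X_{i\alpha},$$
and the coefficients in parentheses are independent of the $\alpha$-th column of $X$. By (7.1) and $GX=XR$,
$$\sum_i|\mathcal G_{vi}|^2\prec M\Psi_1^2,\qquad\sum_i|\mathcal G_{i\alpha}|^2\le\lambda_1\sum_{\alpha'}|R_{\alpha'\alpha}|^2\prec sN\Psi_2^2=M\Gamma^2 .$$
The Marcinkiewicz–Zygmund inequality gives $|\mathcal G_{v\alpha}|\prec\Gamma+\Psi_2|\mathcal G_{v\alpha}|$, and so $\mathcal G_{v\alpha}\prec\Gamma$. In particular $\mathcal G_{i\alpha}\prec\Gamma$. Expanding along the $i$-th row in the same way gives $|\mathcal G_{ie}|\prec\Gamma+\Psi_1|\mathcal G_{ie}|$. With $q_i=|v(i)|+\Psi_1$ we therefore have
$$\mathcal G_{vi}\prec q_i,\qquad\mathcal G_{\alpha e}\prec\Psi_2,\qquad\mathcal G_{v\alpha},\mathcal G_{ie},\mathcal G_{i\alpha}\prec\Gamma,\qquad\mathcal G_{ii},\mathcal G_{\alpha\alpha}\prec1.\tag{7.2}$$
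Note also that $\sum_iq_i\le CM\Psi_1$ and $\sum_iq_i^2\le CM\Psi_1^2$.

Put $Y=\mathcal G_{ve}$ and $\partial=\partial/\partial X_{i\alpha}$. The rule $\partial\mathcal G_{xy}=-\mathcal G_{xi}\mathcal G_{\alpha y}-\mathcal G_{x\alpha}\mathcal G_{iy}$ and (7.2) give
$$\partial\mathcal G_{vi}\prec\Gamma,\qquad\partial^2\mathcal G_{vi}\prec q_i,\qquad\partial Y\prec q_i\Psi_2,\qquad\partial^2Y\prec\Gamma.\tag{7.3}$$

Now multiply the single entry $X_{i\alpha}=O_\prec(\Gamma)$ by a number in $[0,1]$. By Woodbury's formula, $\mathcal G_{xy}$ changes by $\sum_{j,l\in\{i,\alpha\}}\mathcal G_{xj}c_{jl}\mathcal G_{ly}$, where $c_{i\alpha},c_{\alpha i}\prec\Gamma$ and $c_{ii},c_{\alpha\alpha}\prec\Gamma^2$. Hence (7.2) and (7.3) persist, and $Y$ changes by $O_\prec(\Gamma)$, simultaneously for all such multipliers.

*Step 2: moments.* Fix $n=2p\ge4$, and put $\Phi=Y^{p-1}\overline Y^{\,p}$ and $S=|Y|+\Gamma$. For a centred variable $x$, Taylor's formula gives
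$$\mathbb E[xf(x)]=\mathbb Ex^2\,\mathbb Ef'(x)+O\Big(\mathbb E\Big[\big(|x|^3+|x|\,\mathbb Ex^2\big)\sup_{0\le t\le1}|f''(tx)|\Big]\Big).$$
We apply this to each term of
$$\ell\,\mathbb E|Y|^n=N^{-1/2}\sum_{i,\alpha}\mathbb E[X_{i\alpha}\mathcal G_{vi}\Phi].$$
By Step 1, $\partial^2(\mathcal G_{vi}\Phi)\prec q_iS^{n-1}+q_i^2\Psi_2^2S^{n-3}$. The remainders therefore sum to
$$O_\prec\Big(\frac{s^{1/2}}M\sum_i\mathbb E\big[q_iS^{n-1}+q_i^2\Psi_2^2S^{n-3}\big]\Big)=O_\prec(\Gamma\,\mathbb ES^{n-1}).$$

For the main terms we use $\mathbb EX_{i\alpha}^2=s/M$ and
$$N^{-1/2}\sum_\alpha\partial\mathcal G_{vi}=-Y\mathcal G_{ii}-\mathcal G_{vi}\mathcal G_{ie},\qquad N^{-1/2}\sum_\alpha\partial Y=-\mathcal G_{vi}\mathcal G_{ee}-Y\mathcal G_{ie}.$$
All terms except the one containing $\mathcal G_{ii}$ contribute
$$O_\prec\Big(\frac sM\sum_i\mathbb E\big[q_i\Gamma S^{n-1}+q_i^2S^{n-2}\big]\Big)=O_\prec(\Gamma\,\mathbb ES^{n-1}).$$
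We conclude that
$$\mathbb E\Big[\Big(\ell+\frac sM\sum_i\mathcal G_{ii}\Big)|Y|^n\Big]\prec\Gamma\,\mathbb ES^{n-1}.$$
By (7.1), the factor in parentheses is $\ell\zeta/(s+\zeta)+O_\prec(\Psi_2)$, and its leading term has modulus comparable to $1$. Hence $\mathbb ES^n\prec\Psi_2\,\mathbb ES^n+\Gamma\,\mathbb ES^{n-1}$. Absorbing the first term and using Hölder's inequality gives $\mathbb ES^n\prec\Gamma^n$. Markov's inequality completes the proof. $\square$

*Proof of Theorem 2.4.* We have $\dot X\dot X^*=XX^*-Xee^*X^*$ and $1-e^*X^*GXe=-\ell\,\mathcal G_{ee}$. Let $\dot W$ be the matrix $W$ built from $\dot X$. By the Sherman–Morrison formula, (7.1) and Lemma 7.1, on $\mathbf D_0$ we have
$$\dot W-W=-\frac{sz}{\ell\,\mathcal G_{ee}}\,V^*GXe\,e^*X^*GV=O_\prec(\ell\,\Gamma^2)=O_\prec(\Psi).$$

It remains to check (3.3) for $\dot X$, now with $K'=(M+r)\wedge(N-1)$. This follows from interlacing, except for the lower bound on the smallest eigenvalue of $\dot X\dot X^*$ when $\phi\le1-\tau$.

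In that case take $\zeta=-1-LK^{-1/3}\in\mathbf D_0$. With high probability, $XX^*-z$ is positive definite and, by (7.1),
$$1-e^*X^*GXe=1+s/\zeta+o(1)>0 .$$
Hence $\dot X\dot X^*-z$ is positive definite. Since $z\ge\gamma_--L^2K^{-2/3}$ and $\omega$ is arbitrary, this is the required bound.

Proposition 3.3 and Sections 4–6 therefore apply to $\dot X$, for indices $a\le N-1$. $\square$
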